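\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{teo}{Theorem}
\renewcommand{\theteo}{\Alph{teo}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\PAut}{\operatorname{PAut}}
\newcommand{\POut}{\operatorname{POut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\FP}{\operatorname{FP}}
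\newcommand{\res}{\operatorname{res}}

\numberwithin{equation}{section}

\begin{document}

\title[Pure symmetric automorphisms and virtual fibring]{Pure symmetric automorphisms, cyclic covers of RAAGs, and virtual fibring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every finite graph $\Gamma$ the group $\PAut(A_\Gamma)$ of pure symmetric automorphisms of the RAAG $A_\Gamma$ and its outer version $\POut(A_\Gamma)$ are residually finite rationally solvable (RFRS), and in fact RFR$p$ for every prime $p$. Hence virtual algebraic fibring of their subgroups is governed by $\ell^2$-Betti numbers, and their non-abelian finitely presented subgroups are large. The result applies to McCool groups and to the groups of all fibre-type arrangements. It cannot be explained by an embedding in a RAAG: we show that $\PAut(A_\Gamma)$ virtually embeds in a RAAG, or in a mapping class group, only when it is itself a RAAG.
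\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite simplicial graph and $A_\Gamma$ the associated right-angled Artin group (RAAG). An automorphism of $A_\Gamma$ is \emph{pure symmetric} if it maps every vertex of $\Gamma$ into its own conjugacy class. These automorphisms form a group $\PAut(A_\Gamma)$, whose image in $\Out(A_\Gamma)$ is denoted by $\POut(A_\Gamma)$. Given a vertex $v$ and a connected component $L$ of $\Gamma\smallsetminus\st(v)$, the \emph{partial conjugation} $c_L^v$ sends $w$ to $vwv^{-1}$ for $w\in L$ and fixes the other vertices. By a theorem of Laurence \cite{Laurence} these finitely many elements generate $\PAut(A_\Gamma)$. Two distinct non-adjacent vertices $v,w$ form a \emph{SIL-pair} if $\Gamma\smallsetminus\st(v)$ and $\Gamma\smallsetminus\st(w)$ have a connected component in common.

For a graph without edges one obtains the McCool group $\PAut(F_n)$. It has finite index in the loop braid group, and it contains the pure braid group through the Artin representation.

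Much of the work on these groups asks how much of the structure of a RAAG they retain. Koban and Piggott \cite{KobanPiggott} proved that $\PAut(A_\Gamma)$ is a RAAG exactly when $\Gamma$ has no SIL-pair, and Day and Wade \cite{DayWade} solved the same problem for $\POut(A_\Gamma)$. Mart\'inez-P\'erez and Mendon\c{c}a \cite{MM} isolated a weaker condition (*), which forbids four pairwise non-adjacent vertices lying in different components of the complement of their common link. They showed that (*) is equivalent to Koszulness of the graded Lie algebra of $\PAut(A_\Gamma)$, and that it makes both groups iterated extensions of RAAGs. All these results restrict the graph, and none of them gives a RAAG-like structure to $\PAut(F_n)$ for $n\geq4$. For an arbitrary graph it is known that both groups are residually torsion-free nilpotent \cite{Toinet,Wade}.

We show that one of the most useful properties of RAAGs survives for every graph. Following Agol \cite{Agol08}, a group $G$ is \emph{residually finite rationally solvable}, or RFRS, if it has a chain $G=G_0\geq G_1\geq\cdots$ of normal subgroups of finite index and with trivial intersection such that
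\begin{equation}\label{eq.rfrs}
\ker\big(G_i\to H_1(G_i;\Q)\big)\leq G_{i+1}\qquad\text{for all } i.
\end{equation}
If in addition every $G_i/G_{i+1}$ is an elementary abelian $p$-group, then $G$ is RFR$p$ in the sense of Koberda and Suciu \cite{KoberdaSuciu}. The RFRS condition is the hypothesis of Agol's virtual fibring criterion for $3$-manifolds and of its algebraic extensions by Kielak \cite{Kielak} and Fisher \cite{Fisher1,Fisher2}. It does not follow from residual torsion-free nilpotence, as the Heisenberg group shows. The usual way to verify it is to embed the group virtually in a RAAG. Our main result is the following.

\begin{teo}\label{teoA}
For every finite graph $\Gamma$ and every prime $p$, the groups $\PAut(A_\Gamma)$ and $\POut(A_\Gamma)$ are RFR$p$. In particular, they are RFRS.
\end{teo}

No passage to a finite-index subgroup is needed. It follows that loop braid groups are virtually RFRS, and that so are $\Aut(A_\Gamma)$ and $\Out(A_\Gamma)$ whenever $A_\Gamma$ admits no transvections.

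Algebraic fibring of $\PAut(A_\Gamma)$ and $\POut(A_\Gamma)$ themselves has been studied through their $\Sigma$-invariants and $\ell^2$-Betti numbers; see \cite{KobanPiggott,DayWade,Escartin,AEM}. Since the RFRS condition is inherited by subgroups, Theorem~\ref{teoA} gives information on all their subgroups at once.

\begin{teo}\label{teoB}
Let $G$ be $\PAut(A_\Gamma)$ or $\POut(A_\Gamma)$, and let $H\leq G$ be non-trivial and finitely generated.
\begin{enumerate}
\item Suppose that $H$ is of type $\FP_n(\Q)$, with $n\geq1$. Then some finite-index subgroup of $H$ maps onto $\Z$ with kernel of type $\FP_n(\Q)$ if and only if $b_i^{(2)}(H)=0$ for all $i\leq n$.
\item Suppose that $\cd(H)\leq2$. Then $H$ is virtually free-by-cyclic if and only if $b_2^{(2)}(H)=0$.
\item If $H$ is finitely presented and not abelian, then some finite-index subgroup of $H$ maps onto $F_2$.
\item If $H$ is abelian, then it is a retract of a finite-index subgroup of $G$.
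\end{enumerate}
\end{teo}

In (2) the free kernel may have infinite rank. The hypothesis on the dimension holds for all subgroups of $\PAut(F_3)$ and of $\POut(F_4)$, by \cite{Collins}.

The theorem also applies to iterated extensions of RAAGs.

\begin{teo}\label{teoC}
Let $Q$ be a finitely generated RFR$p$ group acting on $A_\Gamma$ by pure symmetric automorphisms. Then $A_\Gamma\rtimes Q$ is RFR$p$. In particular, the fundamental group of the complement of any fibre-type complex hyperplane arrangement is RFR$p$ for every prime $p$.
\end{teo}

The basic fibre-type groups are the pure braid groups, and whether braid groups are virtually RFRS was asked by Agol \cite{Agol14}. We recall an announcement by X.~Wu and S.~Ye that pure braid groups are RFRS. We have not been able to consult it, and we claim no priority for that special case.

Our last result shows that, apart from the case settled by Koban and Piggott, the usual route to the RFRS condition is not available for $\PAut(A_\Gamma)$.

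\begin{teo}\label{teoD}
For a finite graph $\Gamma$ the following are equivalent:
\begin{enumerate}
\item $\Gamma$ has no SIL-pair;
\item $\PAut(A_\Gamma)$ is a RAAG;
\item some finite-index subgroup of $\PAut(A_\Gamma)$ embeds in a RAAG;
\item some finite-index subgroup of $\PAut(A_\Gamma)$ embeds in the mapping class group of a closed orientable surface of genus at least $2$.
\end{enumerate}
\end{teo}

Thus every graph with a SIL-pair gives a finitely presented RFRS group that is not virtually special. This includes the McCool groups $\PAut(F_n)$ for all $n\geq3$.

The proof of Theorem~\ref{teoA} is elementary, and it works because all graphs are treated together. Exponent sums of conjugators define homomorphisms $\PAut(A_\Gamma)\to\Z$, which we call linking numbers. Unwrapping one vertex $p$ times gives a subgroup of index $p$ in $A_\Gamma$ that is again a RAAG. An automorphism whose linking numbers are divisible by $p$ restricts to a pure symmetric automorphism of this new RAAG. The graph has grown, but if we unwrap the first letter of a given conjugator, then that conjugator has become shorter. So every non-trivial automorphism is eventually detected by a linking number.

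Several ingredients have earlier sources. Index-$p$ subgroups of this kind are well known; see \cite{BKS,KimKoberda}. Repeated doubling is also the mechanism in Agol's treatment of right-angled reflection groups \cite{Agol08}. Detecting higher order linking by linking numbers in cyclic branched covers is a classical idea in link theory; see for instance \cite{CochranOrr}. The proof of Theorem~\ref{teoD} is in the spirit of the argument of Brendle and Hamidi-Tehrani \cite{BrendleHT} excluding Formanek--Procesi subgroups from mapping class groups.

RAAGs are also linear and poly-free. We have not been able to decide whether these two properties survive, and our results say nothing about either.

\begin{question*}
Is $\PAut(F_n)$ linear for $n\geq3$? Is it poly-free, allowing free factors of infinite rank, for $n\geq4$?
\end{question*}

\section{The rational $p$-series}

We fix a prime $p$ for the rest of the paper. In this section we recall the canonical chain that tests the RFR$p$ condition; compare \cite{KoberdaSuciu}.

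\begin{definition}
For a group $G$, let
\[
D(G)=\bigcap_{\chi\in\Hom(G,\Z)}\chi^{-1}(p\Z).
\]
Put $D^0(G)=G$ and $D^{i+1}(G)=D(D^i(G))$.
\end{definition}

Note that $D^{i+1}(G)=D^i(D(G))$.

\begin{lemma}\label{lem.series}
\begin{enumerate}
\item Every homomorphism $f\colon G\to H$ maps $D^i(G)$ into $D^i(H)$.
\item A finitely generated group $G$ is RFR$p$ if and only if $\bigcap_iD^i(G)=1$.
\item Finitely generated subgroups and finite direct products of finitely generated RFR$p$ groups are RFR$p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\chi\in\Hom(H,\Z)$, then $\chi\circ f\in\Hom(G,\Z)$. Hence $f(D(G))\leq D(H)$, and (1) follows by induction.

For a finitely generated group $K$, the subgroup $D(K)$ is the kernel of
\[
K\longrightarrow \big(H_1(K;\Z)/\text{torsion}\big)\otimes\Z/p .
\]
So it is characteristic, it has finite index, and it is the smallest normal subgroup that contains $\ker(K\to H_1(K;\Q))$ and has an elementary abelian $p$-group as quotient. Thus the chain $D^i(G)$ has all the properties required of an RFR$p$ chain, except possibly trivial intersection. Conversely, if $(G_i)$ is an RFR$p$ chain, then $D(G_i)\leq G_{i+1}$, and (1) gives $D^i(G)\leq G_i$ by induction. This proves (2).

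For (3), apply (1) to the inclusion of the subgroup and to the projections of the product, and use (2).
\end{proof}

\section{Linking numbers and cyclic covers of RAAGs}

We write $A=A_\Gamma$ and identify $\Gamma$ with its set of vertices. A \emph{letter} is a vertex or the inverse of a vertex. Automorphisms act on the left, and $\iota_h$ denotes the inner automorphism $a\mapsto hah^{-1}$. For $v\in\Gamma$, let $e_v\colon A\to\Z$ be the exponent sum in $v$. Pure symmetric automorphisms preserve every $e_v$.

We need one fact about centralizers, which is a special case of a theorem of Servatius \cite{Servatius}: for $u\in\Gamma$ and $m\neq0$,
\begin{equation}\label{eq.cent}
C_A(u^m)=C_A(u)=\langle\st(u)\rangle .
\end{equation}
In particular, $gu^mg^{-1}=hu^mh^{-1}$ implies $gug^{-1}=huh^{-1}$.

\begin{lemma}\label{lem.link}
Let $u,v\in\Gamma$ with $u\notin\st(v)$. The rule
\[
\lambda_u^v(\alpha)=e_v(g),\qquad\text{where }\alpha(u)=gug^{-1},
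\]
defines a homomorphism $\lambda_u^v\colon\PAut(A)\to\Z$. It satisfies $\lambda_u^v(\iota_h)=e_v(h)$.
\end{lemma}

\begin{proof}
By \eqref{eq.cent}, the element $g$ is determined up to right multiplication by $\langle\st(u)\rangle$. Since $v\notin\st(u)$, the map $e_v$ vanishes on this subgroup, so $\lambda_u^v$ is well defined. If $\beta(u)=huh^{-1}$, then $\alpha\beta(u)$ is the conjugate of $u$ by $\alpha(h)g$, and $e_v(\alpha(h)g)=e_v(h)+e_v(g)$. The last assertion is clear.
\end{proof}

We call the $\lambda_u^v$ \emph{linking numbers}.

Now fix a letter $x=v^{\pm1}$ and consider the subgroup of index $p$
\[
A(x)=\{a\in A\mid e_v(a)\in p\Z\}.
\]
For a vertex $w\neq v$ and $0\leq k<p$, put $w_k=x^kwx^{-k}$. Note that $w_k=w$ for all $k$ if $w\in\lk(v)$. Let $\Gamma(x)$ be the graph obtained by gluing $p$ copies of $\Gamma$ along $\st(v)$. We label the common copy of $v$ by $x^p$, and the $k$-th copy of a vertex $w\neq v$ by $w_k$.

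\begin{lemma}\label{lem.cover}
With the notation above, the following hold.
\begin{enumerate}
\item The labelling identifies $A_{\Gamma(x)}$ with $A(x)$.
\item Let $g\in A$ be given by a word of length $\ell\geq1$ whose first letter is $x$. Then $g=g'x^k$, where $0\leq k<p$ and $g'$ is given by a word of length at most $\ell-1$ in the letters of $\Gamma(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the Reidemeister--Schreier method to the standard presentation of $A$, with $x$ in place of $v$ and with transversal $1,x,\dots,x^{p-1}$. The Schreier generators are $x^p$ and the $w_k$. A relation $ww'=w'w$ with $w,w'\neq v$ gives the relations $w_kw'_k=w'_kw_k$ for $0\leq k<p$. A relation $xwx^{-1}=w$ with $w\in\lk(v)$ gives $w_{k+1}=w_k$ for $k<p-1$, together with $x^pw_0x^{-p}=w_{p-1}$. This is the presentation of $A_{\Gamma(x)}$, which proves (1).

For (2), rewrite the word from left to right by means of the identities
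\begin{align*}
x^k\cdot w^{\pm1}&=w_k^{\pm1}\cdot x^k &&(w\neq v),\\
x^k\cdot x&=x^{k+1}\quad(k<p-1), & x^{p-1}\cdot x&=x^p\cdot x^0,\\
x^k\cdot x^{-1}&=x^{k-1}\quad(k>0), & x^0\cdot x^{-1}&=(x^p)^{-1}\cdot x^{p-1}.
\end{align*}
Each letter of the word produces at most one letter of $\Gamma(x)$. The first one produces none, because $x^0\cdot x=x^1$ and $p\geq2$.
\end{proof}

From now on $\PAut(A(x))$ and $\POut(A(x))$ refer to the vertices of $\Gamma(x)$. Let
\[
P(x)=\{\alpha\in\PAut(A)\mid\lambda_u^v(\alpha)\in p\Z\text{ for all }u\notin\st(v)\}.
\]
This is a subgroup of $\PAut(A)$, and it contains $D(\PAut(A))$ by Lemma~\ref{lem.link}.

\begin{lemma}\label{lem.res}
Restriction to $A(x)$ defines a homomorphism
\[
\res_x\colon P(x)\to\PAut(A(x)).
\]
\end{lemma}

\begin{proof}
Let $\alpha\in P(x)$. It preserves $e_v$, so it restricts to an automorphism of $A(x)$. We must show that it conjugates each vertex of $\Gamma(x)$ by an element of $A(x)$.

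Suppose first that $u\in\st(v)$, and write $\alpha(u)=gug^{-1}$. As $v$ commutes with $u$, we may multiply $g$ on the right by a power of $v$ and assume $e_v(g)=0$. This deals with the vertices in $\lk(v)$ and with $x^p$.

Now let $w\notin\st(v)$ and write $\alpha(w)=gwg^{-1}$. Then
\[
\alpha(w_k)=hw_kh^{-1},\qquad\text{where } h=\alpha(x)^k\,g\,x^{-k}.
\]
We have $e_v(h)=e_v(g)=\lambda_w^v(\alpha)\in p\Z$, so $h\in A(x)$.
\end{proof}

Each vertex $u$ of $\Gamma$ has a power $\hat u$ that is a vertex of $\Gamma(x)$: we put $\hat v=x^p$, and $\hat u=u_0=u$ for $u\neq v$. The next lemma is the shortening step.

\begin{lemma}\label{lem.short}
Let $\alpha\in P(x)$ and $u\in\Gamma$. Suppose that $\alpha(u)=gug^{-1}$, where $g$ is given by a word of length $\ell\geq1$ whose first letter is $x$. Then there is a word $g'$ of length at most $\ell-1$ in the letters of $\Gamma(x)$ such that
\[
\alpha(u)=g'u\,g'^{-1}\qquad\text{and}\qquad\alpha(\hat u)=g'\hat u\,g'^{-1}.
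\]
\end{lemma}

\begin{proof}
Write $g=g'x^k$ as in Lemma~\ref{lem.cover}(2). If $u\in\st(v)$, then $x^k$ commutes with $u$. If $u\notin\st(v)$, then $e_v(g)=\lambda_u^v(\alpha)\in p\Z$, so $g\in A(x)$ and $k=0$. In both cases the first equality holds, and the second follows by taking a power.
\end{proof}

\begin{prop}\label{prop.aut}
Let $\Gamma$ be any finite graph, let $\ell\geq0$ and let $\alpha\in D^\ell(\PAut(A_\Gamma))$. Suppose that $u\in\Gamma$ and that $\alpha(u)=gug^{-1}$ for a word $g$ of length at most $\ell$. Then $\alpha(u)=u$.
\end{prop}

\begin{proof}
We use induction on $\ell$, for all graphs simultaneously. There is nothing to prove if the word $g$ is empty, and this covers the case $\ell=0$. Otherwise let $x$ be its first letter.

The homomorphism $\res_x$ is defined on $D(\PAut(A))$, and $\alpha$ lies in the subgroup $D^{\ell-1}(D(\PAut(A)))$. By Lemma~\ref{lem.series}(1),
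\[
\res_x(\alpha)\in D^{\ell-1}(\PAut(A(x))).
\]
Lemma~\ref{lem.short} gives $\alpha(\hat u)=g'\hat ug'^{-1}$, with $g'$ a word of length at most $\ell-1$ in the letters of $\Gamma(x)$. The inductive hypothesis for the graph $\Gamma(x)$ yields $\alpha(\hat u)=\hat u$. So $g'$ centralizes $\hat u$, and by \eqref{eq.cent} it centralizes $u$. Hence $\alpha(u)=g'ug'^{-1}=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teoA} for $\PAut(A_\Gamma)$]
The group is finitely generated by Laurence's theorem. By Proposition~\ref{prop.aut}, an element of $\bigcap_\ell D^\ell(\PAut(A_\Gamma))$ fixes every vertex. Now apply Lemma~\ref{lem.series}(2).
\end{proof}

\begin{remark}
For an example, let $\alpha\in\PAut(F(a,b,c))$ fix $a$ and $b$ and conjugate $c$ by $aba^{-1}b^{-1}$. All its linking numbers vanish. In the subgroup $A(a)$ the conjugator becomes $b_1b_0^{-1}$, so $\lambda_{c_0}^{b_1}(\res_a(\alpha))=1$.
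\end{remark}

\section{The outer version}

The RFRS condition does not pass to quotients, so $\POut(A)$ needs its own argument. We keep the notation of the previous section, and we write $[\alpha]$ for the class of $\alpha$ in $\POut(A)$. For a set $S$ of vertices, $C_A(S)$ denotes its centralizer.

\begin{lemma}\label{lem.outres}
Let $x=v^{\pm1}$ be a letter.
\begin{enumerate}
\item If $[\alpha]\in D(\POut(A))$, then the residue of $\lambda_u^v(\alpha)$ modulo $p$ is the same for all $u\notin\st(v)$.
\item Every element of $D(\POut(A))$ has a representative in $P(x)$. Restricting such a representative to $A(x)$ gives a well-defined homomorphism
\[
\overline{\res}_x\colon D(\POut(A))\to\POut(A(x)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $u,u'\notin\st(v)$, the difference $\lambda_u^v-\lambda_{u'}^v$ vanishes on $\Inn(A)$ by Lemma~\ref{lem.link}. It therefore defines a homomorphism $\POut(A)\to\Z$, and (1) follows.

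By (1), composing any representative with a suitable power of $\iota_v$ gives one in $P(x)$. Two representatives in $P(x)$ differ by some $\iota_h\in P(x)$, and we claim that $h$ can be chosen in $A(x)$. If there is a vertex $u\notin\st(v)$, then $e_v(h)=\lambda_u^v(\iota_h)\in p\Z$. Otherwise $v$ is central, and we may replace $h$ by $hv^{-e_v(h)}$. This proves the claim, so the two restrictions have the same class in $\POut(A(x))$. The resulting map is a homomorphism because $P(x)$ is a subgroup and $\res_x$ is a homomorphism.
\end{proof}

The analogue of Proposition~\ref{prop.aut} has to keep track of the vertices that are already fixed.

\begin{prop}\label{prop.out}
Let $\Gamma$ be any finite graph, $S$ a set of vertices and $\ell\geq0$. Let $\alpha\in\PAut(A_\Gamma)$ fix $S$ pointwise, with $[\alpha]\in D^\ell(\POut(A_\Gamma))$. Suppose that $u\in\Gamma$ and that $\alpha(u)=gug^{-1}$ for a word $g$ of length at most $\ell$. Then $\alpha(u)=cuc^{-1}$ for some $c\in C_A(S)$.
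\end{prop}

\begin{proof}
Again we use induction on $\ell$, for all $\Gamma$ and $S$. If the word $g$ is empty, take $c=1$. Otherwise write it as $g=xg_1$, with $x=v^{\pm1}$ a letter. There are two cases.

\medskip
\noindent{\bf Case 1:} $S\subseteq\st(v)$. Then $x\in C_A(S)$, so $\alpha_1=\iota_x^{-1}\alpha$ still fixes $S$ pointwise. It satisfies $\alpha_1(u)=g_1ug_1^{-1}$ and $[\alpha_1]=[\alpha]\in D^{\ell-1}(\POut(A))$. By induction $\alpha_1(u)=c_1uc_1^{-1}$ with $c_1\in C_A(S)$, and we take $c=xc_1$.

\medskip
\noindent{\bf Case 2:} Some $s\in S$ is not in $\st(v)$. As $\alpha$ fixes $s$, we have $\lambda_s^v(\alpha)=0$. By Lemma~\ref{lem.outres}(1), the representative $\alpha$ itself lies in $P(x)$. Put $\beta=\res_x(\alpha)$. By Lemma~\ref{lem.series}(1),
\[
[\beta]=\overline{\res}_x([\alpha])\in D^{\ell-1}(\POut(A(x))).
\]
Moreover, $\beta$ fixes pointwise the set $\hat S=\{\hat s\mid s\in S\}$ of vertices of $\Gamma(x)$. Lemma~\ref{lem.short} gives a word $g'$ of length at most $\ell-1$ in the letters of $\Gamma(x)$ with $\alpha(u)=g'ug'^{-1}$ and $\beta(\hat u)=g'\hat ug'^{-1}$.

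The inductive hypothesis for $\Gamma(x)$ and $\hat S$ provides $c\in A(x)$ that centralizes $\hat S$ and satisfies $g'\hat ug'^{-1}=c\hat uc^{-1}$. By \eqref{eq.cent}, the element $c$ centralizes $S$ and $\alpha(u)=g'ug'^{-1}=cuc^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teoA} for $\POut(A_\Gamma)$]
Let $\Phi\in\bigcap_\ell D^\ell(\POut(A))$. Choose a representative $\alpha$ of $\Phi$ whose set $S$ of fixed vertices is as large as possible. Suppose that there is a vertex $u\notin S$. Proposition~\ref{prop.out}, applied with $\ell$ large, gives $c\in C_A(S)$ with $\alpha(u)=cuc^{-1}$. Then $\iota_c^{-1}\alpha$ represents $\Phi$ and fixes $S\cup\{u\}$, a contradiction. So $\alpha$ is the identity and $\Phi=1$. We conclude by Lemma~\ref{lem.series}(2).
\end{proof}

\begin{remark}
The group $\Aut(A_\Gamma)$ is generated by graph symmetries, inversions, partial conjugations and transvections \cite{Laurence,Servatius}. The first two types generate a finite group that normalizes $\PAut(A_\Gamma)$. So, in the absence of transvections, $\PAut(A_\Gamma)$ has finite index in $\Aut(A_\Gamma)$. This justifies the assertion about $\Aut(A_\Gamma)$ and $\Out(A_\Gamma)$ made after Theorem~\ref{teoA}.
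\end{remark}

\section{Subgroups and extensions of RAAGs}

We will use the following known results. In all of them $H$ is an infinite finitely generated group.

\begin{itemize}
\item[(K1)] If $H$ is virtually RFRS and of type $\FP_n(\Q)$, then $H$ has a finite-index subgroup mapping onto $\Z$ with kernel of type $\FP_n(\Q)$ if and only if $b_i^{(2)}(H)=0$ for $0\leq i\leq n$. This is due to Kielak \cite{Kielak} for $n=1$ and to Fisher \cite{Fisher1} in general.
\item[(K2)] If $H$ is RFRS and $\cd(H)\leq2$, then $H$ is virtually free-by-cyclic if and only if $b_2^{(2)}(H)=0$ \cite{Fisher2}.
\item[(K3)] If $H$ is finitely presented, non-abelian and RFR$p$ for infinitely many primes $p$, then some finite-index subgroup of $H$ maps onto $F_2$ \cite{KoberdaSuciu}.
\item[(K4)] If $H$ is virtually abelian, then each subgroup of $H$ is a retract of a finite-index subgroup of $H$ \cite{Minasyan}.
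\end{itemize}

\begin{proof}[Proof of Theorem~\ref{teoB}]
By Theorem~\ref{teoA} and Lemma~\ref{lem.series}(3), the group $H$ is RFR$p$ for every $p$. Being non-trivial, it satisfies $D(H)\neq H$, so it has a non-zero homomorphism to $\Z$ and is infinite. Items (1), (2) and (3) now follow from (K1), (K2) and (K3).

For (4), put $G_i=D^i(G)$ and $N_i=\ker(G_i\to H_1(G_i;\Q))$. Each $N_i$ is normal in $G$, and $G/N_i$ is virtually abelian. We have $N_{i+1}\leq N_i\leq G_{i+1}$, so the $N_i$ form a descending chain with trivial intersection. Each quotient $N_i/N_{i+1}$ embeds in the torsion-free group $G_{i+1}/N_{i+1}$. Therefore the rank of the finitely generated abelian group $H\cap N_i$ drops whenever the group does. It follows that the chain $H\cap N_i$ is eventually constant, and hence eventually trivial.

Choose $i$ with $H\cap N_i=1$. By (K4), some finite-index subgroup of $G/N_i$ retracts onto the image of $H$, which is isomorphic to $H$. Its preimage in $G$ has finite index and retracts onto $H$.
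\end{proof}

\begin{proof}[Proof of Theorem~\ref{teoC}]
Let $\Gamma^+$ be $\Gamma$ with an additional isolated vertex $t$, so that $A_{\Gamma^+}=A\ast\langle t\rangle$. For $a\in A$ and $\alpha\in\PAut(A)$, let $\theta(a,\alpha)$ be the automorphism of $A_{\Gamma^+}$ that agrees with $\alpha$ on $A$ and sends $t$ to $a^{-1}ta$. Evaluating on $A$ and on $t$ shows that
\[
\theta(a,\alpha)\,\theta(b,\beta)=\theta(a\,\alpha(b),\alpha\beta).
\]
No non-trivial element of $A$ commutes with $t$, so $\theta$ embeds $A\rtimes\PAut(A)$ in $\PAut(A_{\Gamma^+})$. Hence $A\rtimes Q$ embeds in $\PAut(A_{\Gamma^+})\times Q$. It is RFR$p$ by Theorem~\ref{teoA} and Lemma~\ref{lem.series}(3).

The group of a fibre-type arrangement is an iterated semidirect product of finitely generated free groups \cite{FalkRandell}. At each stage the action factors through the Artin representation of a pure braid group \cite{Cohen}, so it is by pure symmetric automorphisms. The last assertion follows by induction on the number of stages.
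\end{proof}

\section{An obstruction to embedding in RAAGs and mapping class groups}

Let $\Sigma$ be a closed orientable surface of genus at least $2$. Let $M$ be the kernel of the action of $\Mod(\Sigma)$ on $H_1(\Sigma;\Z/3)$; it has finite index. Given a multicurve $\sigma$, we remove disjoint open annuli around its curves and call the remaining components the \emph{pieces} of $\sigma$. A mapping class that preserves a piece has a restriction to it, taken up to isotopies that need not fix the boundary pointwise. We need the following standard facts, for which we refer to \cite{BLM,Ivanov}.

\begin{itemize}
\item[(M1)] An element of $M$ that preserves a multicurve preserves each of its curves, their sides, and each piece. The restrictions to a piece $R$ of the elements of $M$ preserving $R$ form a torsion-free group $M_R$.
\item[(M2)] Every subgroup $X\leq M$ has a canonical multicurve $\sigma(X)$, possibly empty, which is preserved by the normalizer of $X$. The restriction of $X$ to each piece of $\sigma(X)$ is either trivial or contains a pseudo-Anosov element.
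\item[(M3)] If $f\in M$ preserves a multicurve and is pseudo-Anosov on one of its pieces $R$, then $R$ is a piece of $\sigma(\langle f\rangle)$.
\item[(M4)] The centralizer in $M_R$ of a pseudo-Anosov element is infinite cyclic, and its non-trivial elements are pseudo-Anosov.
\end{itemize}

It follows from (M4) that a non-abelian subgroup of $M_R$ containing a pseudo-Anosov element has trivial centralizer in $M_R$. Indeed, a non-trivial element $z$ of the centralizer would be pseudo-Anosov, and the subgroup would lie in the cyclic centralizer of $z$.

\begin{lemma}\label{lem.mcg}
Let $a,b,a_1,b_1,t\in M$. Suppose that $X=\langle a,b\rangle$ commutes with $X_1=\langle a_1,b_1\rangle$, and that $t$ commutes with $aa_1$ and with $bb_1$. Then $t$ commutes with the second derived subgroup $X''$.
\end{lemma}

\begin{proof}
Let $\sigma=\sigma(X)$, and let $R_1,\dots,R_k$ be the pieces of $\sigma$ on which $X$ has non-abelian restriction. Write $R$ for their union.

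We first show that every element of $X''$ has a representative supported in $R$. An element $y\in X'$ restricts trivially to all the other pieces. So $y=y_R\,\mu$, where $y_R$ is supported in $R$ and $\mu$ is a product of powers of Dehn twists along $\sigma$. Such twists commute with each other and with everything supported in $R$. Hence $[y,z]=[y_R,z_R]$ for $y,z\in X'$, as required.

Next we consider $t$. The group $X_1$ centralizes $X$, so by (M1) and (M2) it preserves each $R_i$. By the observation before the lemma, its restriction to $R_i$ is trivial. Therefore $Y=\langle aa_1,bb_1\rangle$ preserves $\sigma$ and has the same restriction to $R_i$ as $X$. In particular, some $f\in Y$ is pseudo-Anosov on $R_i$. As $t$ commutes with $f$, it preserves $R_i$ by (M1), (M2) and (M3). Its restriction to $R_i$ centralizes that of $Y$, so it is trivial too.

Thus $t$ preserves every $R_i$ and restricts trivially to it. Pushing boundary twists into the adjacent annuli, we obtain a representative of $t$ that is the identity on $R$. So $t$ commutes with every element of $X''$.
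\end{proof}

\begin{proof}[Proof of Theorem~\ref{teoD}]
The implication (1)$\Rightarrow$(2) is the theorem of Koban and Piggott \cite{KobanPiggott}, and (2)$\Rightarrow$(3) is trivial. Every RAAG embeds in the mapping class group of a closed orientable surface of large genus \cite{Koberda}, so (3)$\Rightarrow$(4).

Suppose now that (4) holds but $\Gamma$ has a SIL-pair $v,w$. Let $L$ be a common component of $\Gamma\smallsetminus\st(v)$ and $\Gamma\smallsetminus\st(w)$, and pick $u\in L$. The vertices $u,v,w$ are pairwise non-adjacent. They generate a free group $F$ of rank $3$, and $h\mapsto\iota_h$ is injective on $F$ because $F$ has trivial centre.

By (4), some finite-index subgroup $G_0\leq\PAut(A)$ embeds in a group $M$ as above. Choose $m\geq1$ such that the five elements
\[
a=\iota_v^m,\qquad b=\iota_w^m,\qquad a_1=(c_L^v)^{-m},\qquad b_1=(c_L^w)^{-m},\qquad t=\iota_u^m
\]
lie in $G_0$. An automorphism that fixes an element $h$ commutes with $\iota_h$. The automorphisms $a_1$ and $b_1$ fix $v$ and $w$, so they commute with $a$ and $b$. The automorphisms $aa_1$ and $bb_1$ fix $u$, so they commute with $t$.

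By Lemma~\ref{lem.mcg}, the element $t$ commutes with $\langle a,b\rangle''$. This means that $u^m$ commutes in $F$ with the non-trivial subgroup $\langle v^m,w^m\rangle''$. But the centralizer of $u^m$ in $F$ is $\langle u\rangle$, which meets $\langle v,w\rangle$ trivially. This contradiction proves (4)$\Rightarrow$(1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol08} I.~Agol, \emph{Criteria for virtual fibering}, J. Topol. \textbf{1} (2008), 269--284.

\bibitem{Agol14} I.~Agol, \emph{Virtual properties of $3$-manifolds}, Proceedings of the International Congress of Mathematicians, Seoul 2014, Vol.~I, 141--170.

\bibitem{AEM} P.~Ardaiz Gal\'e, M.~Escart\'in Ferrer and C.~Mart\'inez-P\'erez, \emph{Actions with a strong fundamental domain and Sigma invariants of groups}, arXiv:2606.26033.

\bibitem{BKS} M.~Bestvina, B.~Kleiner and M.~Sageev, \emph{The asymptotic geometry of right-angled Artin groups, I}, Geom. Topol. \textbf{12} (2008), 1653--1699.

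\bibitem{BLM} J.~S. Birman, A.~Lubotzky and J.~McCarthy, \emph{Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. \textbf{50} (1983), 1107--1120.

\bibitem{BrendleHT} T.~E. Brendle and H.~Hamidi-Tehrani, \emph{On the linearity problem for mapping class groups}, Algebr. Geom. Topol. \textbf{1} (2001), 445--468.

\bibitem{CochranOrr} T.~D. Cochran and K.~E. Orr, \emph{Not all links are concordant to boundary links}, Ann. of Math. \textbf{138} (1993), 519--554.

\bibitem{Cohen} D.~C. Cohen, \emph{Monodromy of fiber-type arrangements and orbit configuration spaces}, Forum Math. \textbf{13} (2001), 505--530.

\bibitem{Collins} D.~J. Collins, \emph{Cohomological dimension and symmetric automorphisms of a free group}, Comment. Math. Helv. \textbf{64} (1989), 44--61.

\bibitem{DayWade} M.~B. Day and R.~D. Wade, \emph{Subspace arrangements, BNS invariants, and pure symmetric outer automorphisms of right-angled Artin groups}, Groups Geom. Dyn. \textbf{12} (2018), 173--206.

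\bibitem{Escartin} M.~Escart\'in Ferrer, \emph{On the $\ell^2$-Betti numbers and algebraic fibring of the (outer) automorphism group of a right-angled Artin group}, preprint, 2025.

\bibitem{FalkRandell} M.~Falk and R.~Randell, \emph{The lower central series of a fiber-type arrangement}, Invent. Math. \textbf{82} (1985), 77--88.

\bibitem{Fisher1} S.~P. Fisher, \emph{Improved algebraic fibrings}, Compos. Math. \textbf{160} (2024), 2203--2227.

\bibitem{Fisher2} S.~P. Fisher, \emph{On the cohomological dimension of kernels of maps to $\Z$}, preprint, 2024.

\bibitem{Ivanov} N.~V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem{Kielak} D.~Kielak, \emph{Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. \textbf{33} (2020), 451--486.

\bibitem{KimKoberda} S.-h. Kim and T.~Koberda, \emph{Embedability between right-angled Artin groups}, Geom. Topol. \textbf{17} (2013), 493--530.

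\bibitem{KobanPiggott} N.~Koban and A.~Piggott, \emph{The Bieri--Neumann--Strebel invariant of the pure symmetric automorphisms of a right-angled Artin group}, Illinois J. Math. \textbf{58} (2014), 27--41.

\bibitem{Koberda} T.~Koberda, \emph{Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups}, Geom. Funct. Anal. \textbf{22} (2012), 1541--1590.

\bibitem{KoberdaSuciu} T.~Koberda and A.~I. Suciu, \emph{Residually finite rationally $p$ groups}, Commun. Contemp. Math. \textbf{22} (2020), 1950016.

\bibitem{Laurence} M.~R. Laurence, \emph{A generating set for the automorphism group of a graph group}, J. London Math. Soc. \textbf{52} (1995), 318--334.

\bibitem{MM} C.~Mart\'inez-P\'erez and L.~Mendon\c{c}a, \emph{Pure symmetric automorphisms, extensions of RAAGs, and Koszulness}, arXiv preprint, October 2025.

\bibitem{Minasyan} A.~Minasyan, \emph{Virtual retraction properties in groups}, Int. Math. Res. Not. (2021), no.~17, 13434--13477.

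\bibitem{Servatius} H.~Servatius, \emph{Automorphisms of graph groups}, J. Algebra \textbf{126} (1989), 34--60.

\bibitem{Toinet} E.~Toinet, \emph{Conjugacy $p$-separability of right-angled Artin groups and applications}, Groups Geom. Dyn. \textbf{7} (2013), 751--790.

\bibitem{Wade} R.~D. Wade, \emph{Johnson homomorphisms and actions of higher-rank lattices on right-angled Artin groups}, J. London Math. Soc. \textbf{88} (2013), 860--882.

\end{thebibliography}

\end{document}
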